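\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Heat kernel estimates from resistance volume growth\\ without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat kernel of a reversible Markov process that hits points is governed by the volume of balls in the resistance metric. We show that this remains true without reversibility, with commute times playing the part of resistances. No sector condition, locality or comparison with a symmetric process is assumed. The main result is that if the commute time metric is doubling, then for an arbitrary speed measure the semigroup is analytic and the heat kernel satisfies the upper bound known for resistance forms. We deduce that uniform volume doubling is equivalent to two-sided on-diagonal estimates, and extend the Barlow--Coulhon--Kumagai characterisation of full heat kernel estimates to non-reversible walks. The results apply to walks whose exponents differ from those of their symmetric parts, including superdiffusive ones. When the volume fluctuates, the upper bound suffers a polynomial correction but the lower bound an exponential one. This cannot be avoided: in contrast with Croydon's theorem for resistance forms, logarithmic volume fluctuations can make the return probability decay faster than every power along a sequence of times.
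\end{abstract}

\section{Introduction}

We first describe the processes to be studied. Let $F$ be a locally compact, separable metric space with at least two points, carrying a Radon measure $\mu$ of full support. Let $X$ and $\hat X$ be conservative Hunt processes on $F$ that are in duality with respect to $\mu$. Their resolvents are assumed to be
$$G_\lambda f(x)=\int g_\lambda(x,y)f(y)\mu(dy),\qquad \hat G_\lambda f(x)=\int g_\lambda(y,x)f(y)\mu(dy),\qquad\lambda>0,$$
with $g_\lambda$ finite and jointly continuous. Write $T_A:=\inf\{t\geq0:X_t\in A\}$ and $\tau_A:=T_{A^c}$. We suppose that $P^x(T_y<\infty)=1$ for all $x,y$, and that each point $y$ has a local time $\ell^y$, normalised by
$$E^x\int_0^\infty e^{-\lambda t}d\ell^y_t=g_\lambda(x,y).$$
The same is assumed of $\hat X$; see \cite{BG} for these notions. The semigroup $(P_t)$ of $X$ is then a strongly continuous contraction semigroup on complex $L^2(\mu)$. Its generator is denoted by $L$, and $\|\cdot\|$ is the $L^2$ norm or operator norm.

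The main example is an arbitrary irreducible, recurrent, continuous time Markov chain on a countable set. Here $\mu$ is the invariant measure, $\hat X$ is the reversed chain, and $\ell^y_t$ is the time spent at $y$ up to $t$, divided by $\mu(y)$. The framework also contains the usual processes associated with recurrent resistance forms, and asymmetric strictly stable processes on $\mathbb R$ of index greater than one. Define
$$R(x,y):=E^x\ell^x_{T_y}.$$
This is a continuous metric (Lemma \ref{basic}). For a resistance form it is the effective resistance. For a chain it is the reciprocal of the capacity between $x$ and $y$, and when $\mu$ is finite, $\mu(F)R(x,y)$ is the commute time; see \cite{BF,DS,GL}. We call $R$ the resistance metric in all cases. We write $B(x,r)$ for its open balls, and assume that the volumes $V(x,r):=\mu(B(x,r))$ are finite.

For resistance forms, it is well understood how $V(x,r)$ controls the transition density $p_t(x,y)$. Kumagai \cite{Kum} proved that if $V(x,r)$ is uniformly comparable with a doubling function $V(r)$, then
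\begin{equation}\label{kum}
p_t(x,x)\asymp\frac{h^{-1}(t)}{t},\qquad h(r):=rV(r).
\end{equation}
Barlow, Coulhon and Kumagai \cite{BCK} characterised sub-Gaussian estimates on strongly recurrent graphs by volume and resistance, and Kigami \cite{Kig} developed the theory for general doubling measures. Motivated by random fractals, Croydon \cite{Cro} allowed $V(x,r)/V(r)$ to fluctuate. He showed that (\ref{kum}) then holds up to powers of the size of the fluctuations. The attraction of these results is that only volumes and two-point quantities need be known. Arguments of this kind underlie, for example, the proof of the Alexander--Orbach conjecture in high dimensions \cite{KN}.

All of this depends on symmetry. Away from Euclidean spaces and groups, the non-symmetric theory that we know of assumes that the antisymmetric part of the generator is controlled by a symmetric form. This is so for the Harnack inequalities of Lierl and Saloff-Coste \cite{Lie,LSC}, for Mathieu's centred walks \cite{Mat}, and for Ito's recent perturbations of resistance forms \cite{Ito}. Such hypotheses exclude drifts strong enough to change the scaling exponents. Drifts that do so, through eddies on all scales, have been analysed for a class of random flows in $\mathbb R^d$ by Armstrong, Bou-Rabee and Kuusi \cite{ABK}.

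The purpose of this article is to remove reversibility from the volume growth theory altogether. The obstruction is visible in the walk that moves clockwise at rate one round a cycle of length $N$. With $\mu$ the counting measure, distinct points are at resistance one, so $V(x,2)=N$. The reversible theory would give $p_{2N}(x,x)=O(1/N)$, whereas the true order is $N^{-1/2}$. The walk acts as a clock: its position records the time that has elapsed. Our main result says that a process can only act as an accurate clock if, like the cycle, it has many nearly equidistant points. If the metric $R$ is doubling, then the semigroup is analytic, whatever the measure may be. Since volume doubling implies metric doubling, (\ref{kum}) holds with no further hypothesis.

The usual tools are not available for the proof. The function $p_t(x,x)$ need not be monotone, the energy $\Re\langle-Lu,u\rangle$ need not dominate $|u(x)-u(y)|^2/R(x,y)$, and the numerical range of $L$ need not lie in a sector. We argue along paths instead. If $Lu$ is close to $i\xi u$, then $u(X_t)$ rotates at speed $\xi$. On the other hand, $u$ is nearly constant on small resistance balls, so locally it takes only boundedly many values. The process can escape this contradiction only by running into a region of much greater mass, and the error that this causes is summable over scales.

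The article is arranged as follows. Section \ref{conditions} introduces the geometric conditions, and Sections \ref{onstate} and \ref{offstate} state the results. Section \ref{ressec} collects estimates for $R$. In Section \ref{existence} we prove the central resolvent estimate and use it to construct the transition density. The heat kernel bounds are proved in Sections \ref{onproof} and \ref{offproof}, and Section \ref{examples} contains two examples. The letters $c,C,\theta$ denote positive constants that may change from line to line, and $\asymp$ denotes comparability up to constants.

\section{Volume growth and covering numbers}\label{conditions}

The distance that corresponds to time $t$ at the point $x$ is the unique $\rho=\rho_t(x)>0$ for which
$$\int_0^\rho V(x,r)dr=\int(\rho-R(x,y))^+\mu(dy)=t.$$
This way of inverting $rV(x,r)$ is borrowed from Mettu and Plaxton \cite{MP}. The second integral shows that $\rho_t$ is Lipschitz, and the first relates it to volumes:
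\begin{equation}\label{rho}
|\rho_t(x)-\rho_t(y)|\leq R(x,y),\qquad \tfrac12\rho V(x,\rho/2)\leq t\leq\rho V(x,\rho).
\end{equation}

Let $N(x,r,s)$ be the least number of sets of $R$-diameter at most $s$ needed to cover $B(x,r)$. The metric is doubling if, for some $K,\alpha\geq1$,
\begin{equation}\label{MD}
N(x,r,r/b)\leq Kb^\alpha,\qquad\forall x\in F,\ r>0,\ b\geq1.
\end{equation}
This places no restriction on the measure. Changing the holding rates of a chain, for instance, changes $\mu$ arbitrarily and leaves $R$ as it was.

Our second condition is a version of that in \cite{Cro}. Let $V:(0,\infty)\to(0,\infty)$ be continuous and non-decreasing, with
\begin{equation}\label{Vdoub}
V(r)\leq C_0(r/s)^\beta V(s),\qquad\forall\, 0<s\leq r,
\end{equation}
and put $h(r):=rV(r)$. We say that the volume has fluctuations $\kappa:(0,\infty)\to[1,\infty)$ about $V$ if, for all $x\in F$ and $r,s>0$,
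\begin{equation}\label{VF}
\frac{V(r)}{\kappa(r)}\leq V(x,r)\leq\kappa(r)V(r),\qquad \kappa(r)\leq C_0\Big(\frac rs\vee\frac sr\Big)^{\varepsilon}\kappa(s).
\end{equation}
Typical choices are $V(r)=(r\wedge1)^a$ for a compact fractal and $V(r)=(1+r)^a$ for a graph, with $\kappa$ constant or a power of a logarithm.

\section{Statement of on-diagonal results}\label{onstate}

\begin{thm}\label{main}
Suppose that (\ref{MD}) holds. There are constants $c,C,\theta$, depending only on $\alpha$, with the following properties.

(a) The semigroup is bounded analytic, with $\|LP_t\|\leq CK^\theta/t$ for all $t>0$. The spectrum of $-L$ lies in the sector $|\Im z|\leq CK^\theta\Re z$.

(b) There is a jointly continuous transition density with respect to $\mu$, and for all $x,y\in F$ and $t>0$,
$$p_t(x,y)\leq CK^\theta\frac{\sqrt{\rho_t(x)\rho_t(y)}}{t},\qquad \frac{c\rho_t(x)}K\leq\int_0^tp_s(x,x)ds\leq e\rho_t(x).$$

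(c) Fix $x$ and $t$, write $\rho=\rho_t(x)$, and let $D\geq1$ satisfy
\begin{equation}\label{onepoint}
V(x,r)\geq D^{-1}(r/\rho)^\alpha V(x,\rho),\qquad\forall r\leq\rho.
\end{equation}
Then $p_t(x,y)\wedge p_t(y,x)\geq e^{-C(DK)^\theta}\rho/t$ whenever $R(x,y)\leq c\rho/K$.
\end{thm}

\begin{rem}
Part (b) gives $p_{rV(x,r)}(x,x)\leq CK^\theta/V(x,r)$, which is the basic upper bound of \cite{Kum,Cro}. The directed cycle shows that some power of $K$ is needed. By (b) and (c), volume doubling at a single point $x$ is enough to give $p_t(x,x)\asymp1/V(x,\rho_t(x))$. Part (a) is an analogue of the theorem of Dmitriev and Dynkin \cite{DD}, by which the spectrum of an $n$-state generator lies in a sector determined by $n$. The number of states is replaced by the doubling constant.
\end{rem}

In the next two theorems, the only geometric hypothesis is on the volume.

\begin{thm}\label{fluct}
There is an $\varepsilon_0=\varepsilon_0(\beta)>0$ such that, if (\ref{VF}) holds with $\varepsilon\leq\varepsilon_0$, then a jointly continuous transition density exists. Writing $r_t:=h^{-1}(t)$ and $\kappa_t:=\kappa(r_t)$, we have for all $x,y\in F$ and $t>0$ that
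$$p_t(x,y)\leq C\kappa_t^\theta\,\frac{r_t}t,\qquad p_t(x,x)\geq e^{-C\kappa_t^\theta}\,\frac{r_t}t,\qquad c\kappa_t^{-\theta}r_t\leq\int_0^tp_s(x,x)ds\leq C\kappa_t^\theta r_t.$$
The constants depend only on $C_0$ and $\beta$.
\end{thm}

\begin{rem}
For the resistance forms of \cite{Cro}, the correction in the pointwise lower bound is a power of $\kappa_t$. Proposition \ref{dips} shows that without reversibility the exponential cannot be avoided. We have not tried to optimise $\theta$.
\end{rem}

\begin{thm}\label{equiv}
Let $V$ be as at (\ref{Vdoub}). The following are equivalent, each comparison being uniform in $x\in F$ and $r,t>0$.

(i) $V(x,r)\asymp V(r)$.

(ii) $E^x\ell^x_t\asymp h^{-1}(t)$.

(iii) There is a jointly continuous transition density, and $p_t(x,x)\asymp h^{-1}(t)/t$.
\end{thm}

\begin{rem}
Neither (ii) nor (iii) mentions a metric. For one fixed $x$, the passage from (ii) to (iii) would be a strong renewal theorem, and these fail in general; see \cite{GaL,CD}. It is uniformity in $x$ that removes the obstruction.
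\end{rem}

One consequence is a non-self-adjoint counterpart of the eigenvalue bounds of Kigami and Lapidus \cite{KL}.

\begin{cor}\label{weyl}
Suppose that $V(x,r)\asymp(r\wedge1)^a$ for some $a>0$. Then $-L$ has discrete spectrum. Its eigenvalues, repeated according to algebraic multiplicity and ordered by real part, satisfy $\Re\lambda_j\asymp|\lambda_j|\asymp j^{1+1/a}$ for all large $j$.
\end{cor}

\section{Statement of off-diagonal results}\label{offstate}

Let $n_r(x,y)$ be the least $n$ for which there are points $x=x_0,\dots,x_n=y$ with $R(x_{i-1},x_i)\leq r$ for each $i$. In terms of this number we obtain matching bounds with no chaining condition.

\begin{thm}\label{off}
Suppose that the conditions of Theorem \ref{equiv} hold. There are constants $c,C$ such that, whenever $r>0$ and $n:=n_r(x,y)<\infty$,
$$p_t(x,y)\geq c\,2^{-n}\,\frac{h^{-1}(t)}t\qquad\mbox{if }t\geq Cnh(r).$$
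If in addition the jumps of $X$ and $\hat X$ have $R$-length at most $r/2$, as is automatic for diffusions, then
$$p_t(x,y)\leq Ce^{-cn}\,\frac{h^{-1}(t)}t\qquad\mbox{if }t\leq cnh(r).$$
\end{thm}

Now let $F$ be an infinite connected graph of bounded degree, with graph distance $d$. By an elliptic walk we mean a continuous time chain that jumps along edges, with rates in both directions bounded away from $0$ and $\infty$. The reversible case of the following theorem is due, in discrete time, to Barlow, Coulhon and Kumagai \cite{BCK}.

\begin{thm}\label{graph}
Let $1\leq d_f<d_w$. Let $X$ be an elliptic walk with an invariant measure $\mu$ such that $\mu(\{y:d(x,y)<r\})\asymp r^{d_f}$ for $x\in F$, $r\geq1$. The following are equivalent.

(i) $X$ is recurrent and $R(x,y)\asymp d(x,y)^{d_w-d_f}$.

(ii) For all $x,y$ and $t\geq1\vee d$, where $d=d(x,y)$,
$$ct^{-d_f/d_w}e^{-C(d^{d_w}/t)^{1/(d_w-1)}}\leq p_t(x,y)\leq Ct^{-d_f/d_w}e^{-c(d^{d_w}/t)^{1/(d_w-1)}}.$$
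\end{thm}

For reversible walks one must have $2\leq d_w\leq d_f+1$; see \cite{Bar2}. The last result shows that Theorem \ref{graph} covers walks that cannot be compared with their symmetric parts.

\begin{thm}\label{exponents}
Whenever $1<d_f<d_w<d_f+1$, there is an elliptic walk that satisfies the hypotheses and both conditions of Theorem \ref{graph}, with $\mu$ the counting measure. Its generator satisfies no sector condition $|\langle Lu,v\rangle|^2\leq C\langle-Lu,u\rangle\langle-Lv,v\rangle$ on real functions. In particular, every walk dimension in $(1,2)$ occurs.
\end{thm}

\section{Resistance estimates}\label{ressec}

For a closed set $A$ not containing $x$, let $R(x,A):=E^x\ell^x_{T_A}$, with $R(x,\emptyset):=\infty$. Let $U_x(t):=E^x\ell^x_t$. The first lemma is standard for chains. It does not use the finiteness of the volumes.

\begin{lem}\label{basic}
(a) $E^xe^{-\lambda T_y}=g_\lambda(x,y)/g_\lambda(y,y)$, and $g_\lambda(x,y)\leq g_\lambda(x,x)\wedge g_\lambda(y,y)$.

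(b) If $A$ is closed and non-empty and $x\notin A$, then $0<R(x,A)<\infty$. For every stopping time $\sigma$, possibly randomised, $P^x(T_A\leq\sigma)\leq E^x\ell^x_\sigma/R(x,A)$.

(c) $E^x\ell^w_{T_y}+E^y\ell^w_{T_x}=R(x,y)$ for all $w,x,y$. The function $R$ is a continuous metric, and is the same for $\hat X$ as for $X$.

(d) $g_\lambda(x,x)-g_\lambda(y,x)\leq R(x,y)\leq g_\lambda(x,x)/E^xe^{-\lambda T_y}$. Moreover,
\begin{equation}\label{hit}
P^y(T_x>t)\leq 2R(x,y)/g_{1/t}(x,x).
\end{equation}

(e) $U_x$ is subadditive, $U_x(t)\geq\frac12g_{1/t}(x,x)$, and $E^x\ell^y_t\leq eg_{1/t}(x,x)$ for all $y$.
\end{lem}
\begin{proof}
Part (a) is the strong Markov property, applied to $X$ and to $\hat X$.

Under $P^x$, the variable $\ell^x_{T_A}$ is positive and finite. It is memoryless by the strong Markov property, so it is exponential, with mean in $(0,\infty)$. Since $E^w\ell^x_{T_A}\leq R(x,A)$ for all $w$, we have $R(x,A)\leq E^x\ell^x_\sigma+P^x(\sigma<T_A)R(x,A)$. This proves (b).

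Let $\sigma$ be the first visit to $x$ after $T_y$. Then
$$E^x\int_0^\sigma e^{-\lambda s}d\ell^w_s=g_\lambda(x,w)(1-E^xe^{-\lambda\sigma}).$$
As $\lambda\to0$, we have $g_\lambda(x,w)/g_\lambda(x,x)=\hat E^we^{-\lambda T_x}\to1$. Hence $E^x\ell^w_\sigma=E^x\ell^x_\sigma=R(x,y)$, which is the identity in (c). It shows that $R$ is symmetric, and that $R(x,z)\leq E^x\ell^x_{T_y}+E^y\ell^x_{T_z}\leq R(x,y)+R(y,z)$. Next put
$$R_\lambda(x,y):=E^x\int_0^{T_y}e^{-\lambda s}d\ell^x_s=g_\lambda(x,x)-\frac{g_\lambda(x,y)g_\lambda(y,x)}{g_\lambda(y,y)}.$$
This is unchanged by duality, and increases to $R(x,y)$ as $\lambda\to0$. Apply (b) with $\sigma=T_y\wedge S$, where $S$ is an independent exponential time of rate $\lambda$. We obtain
$$R_\lambda(x,y)\leq R(x,y)\leq R_\lambda(x,y)/E^xe^{-\lambda T_y}.$$
Thus $R(x,y)\to0$ as $y\to x$, which completes (c), and the first assertion of (d) also follows. For (\ref{hit}), use $P^y(T_x>t)\leq2(1-E^ye^{-T_x/t})$.

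Finally, $U_x$ is subadditive because $E^w\ell^x_t\leq U_x(t)$ for all $w$. For the same reason $g_{1/t}(x,x)\leq\sum_{k\geq0}e^{-k}U_x(t)$. The last claim follows from $E^x\ell^y_t\leq eg_{1/t}(x,y)$ and (a).
\end{proof}

In order to prove Theorems \ref{main} and \ref{fluct} together, we allow the covering constant to depend on the time scale. Fix $\alpha\geq1$ and define
\begin{equation}\label{K0}
K_0(t):=\sup\left\{\frac{N(x,a\rho_t(x),a\rho_t(x)/b)}{a^{1/2}b^\alpha}:\ x\in F,\ a,b\geq1\right\}\geq1.
\end{equation}
We assume that this is finite. From here to the end of the proof of Theorem \ref{main}, constants depend only on $\alpha$. The next lemma adapts the covering arguments of \cite{Kum,Kig}.

\begin{lem}\label{escape}
Let $x\in F$, $t>0$, $\rho=\rho_t(x)$ and $K=K_0(t)$. Then
$$\frac1{R(x,B(x,r)^c)}\leq\frac{CK}{\sqrt{r\rho}}\quad\mbox{for }r\geq\rho/2,\qquad\mbox{and}\qquad\frac{c\rho}K\leq g_{1/t}(x,x)\leq\rho.$$
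\end{lem}
\begin{proof}
We may suppose that $A:=B(x,r)^c$ is non-empty. For $k\geq0$, cover $B(x,2^{k+1}r)\setminus B(x,2^kr)$ by at most $4^\alpha K(2^{k+1}r/\rho)^{1/2}$ of its subsets, each of diameter at most $2^{k-1}r$. Let $Z$ consist of one point from each of these sets, over all $k$. For every $y\in A$ there is then a $z\in Z$ with $R(y,z)\leq R(x,z)/2$. By Lemma \ref{basic}(c),
$$P^y(T_x<T_z)=E^y\ell^x_{T_z}/R(x,z)\leq1/2.$$
Let $\sigma$ be the first visit to $x$ after $T_A$, so that $E^x\ell^x_\sigma=R(x,A)$. By Lemma \ref{basic}(b),
$$\frac12\leq\sum_{z\in Z}P^x(T_z\leq\sigma)\leq R(x,A)\sum_{z\in Z}\frac1{R(x,z)}\leq R(x,A)\frac{CK}{\sqrt{r\rho}}.$$

Now write $\lambda=1/t$ and $g=g_\lambda(x,x)$. By Lemma \ref{basic}(d),
$$t=\int g_\lambda(y,x)\mu(dy)\geq\int(g-R(x,y))^+\mu(dy),$$
so $g\leq\rho$. For the lower bound, let $B=B(x,\rho/2)$ and let $S$ be an independent exponential time of rate $\lambda$. Then
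$$1\leq P^x(\tau_B\leq S)+P^x(X_S\in B)\leq\frac g{R(x,B^c)}+\lambda g\mu(B)\leq\frac{(CK+2)g}\rho,$$
where the last step uses (\ref{rho}).
\end{proof}

\section{Existence of the transition density}\label{existence}

The following estimate takes the place of the spectral theorem.

\begin{propn}\label{resolvent}
There are $C$ and $\theta_0\geq1$ such that, for all $\lambda>0$ and real $\xi\neq0$,
$$\|(\lambda+i\xi-L)^{-1}\|\leq CK_0(1/|\xi|)^{\theta_0}/|\xi|.$$
\end{propn}

We use two classical facts. First, the predictable quadratic variation of a square integrable martingale additive functional of $X$ is a positive continuous additive functional \cite{MW}. Second, a positive continuous additive functional $A$ has a Revuz measure $\nu$, of total mass $\lim_{t\to0}t^{-1}E^\mu A_t$, and under duality
$$E^x\int_0^\infty e^{-\lambda t}\psi(X_t)dA_t=\int g_\lambda(x,y)\psi(y)\nu(dy)$$
for all $x$ and Borel $\psi\geq0$; see \cite{Rev}. When $\nu$ is finite, we can apply the strong Markov property at a stopping time $\sigma$ and let $\lambda\to0$, to obtain
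\begin{equation}\label{revuz}
E^x\int_0^\sigma\psi(X_t)dA_t=\int E^x[\ell^y_\sigma]\,\psi(y)\nu(dy).
\end{equation}
For a chain all of this is elementary.

\begin{proof}[Proof of Proposition \ref{resolvent}]
Write $T=1/|\xi|$, $K=K_0(T)$ and $\rho=\rho_T$. Let $\phi\in C_c(F)$ and $u:=G_{\lambda+i\xi}\phi$. Then $u$ and $f:=(i\xi-L)u=\phi-\lambda u$ are bounded and defined everywhere, and $\|f\|\leq2\|\phi\|$. It suffices to prove that
\begin{equation}\label{goal}
\|u\|\leq CK^\theta T\|f\|.
\end{equation}

\emph{Step 1: $u$ rotates along paths.} Let $M_t:=u(X_t)-u(X_0)-\int_0^tLu(X_s)ds$. Let $\nu$ be the Revuz measure of
$$A_t:=\langle M,\bar M\rangle_t+T\int_0^t|f(X_s)|^2ds.$$
As $\mu$ is invariant, $t^{-1}E^\mu|M_t|^2\to-2\Re\langle Lu,u\rangle=2\Re\langle f,u\rangle$ as $t\to0$. Hence
\begin{equation}\label{numass}
\nu(F)\leq2\|f\|\|u\|+T\|f\|^2.
\end{equation}
Integration by parts gives
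$$e^{-i\xi t}u(X_t)-u(X_0)=\int_0^te^{-i\xi s}dM_s-\int_0^te^{-i\xi s}f(X_s)ds.$$
Let $O$ be an open set containing $x$, and $\sigma=T\wedge\tau_O$. Apply the inequalities of Doob and Cauchy--Schwarz, and then (\ref{revuz}). Since $E^x\ell^y_T\leq e\rho(x)$ by Lemmas \ref{basic}(e) and \ref{escape}, we find that
$$E^x\sup_{t\leq\sigma}|u(X_t)-e^{i\xi t}u(x)|^2\leq8E^xA_\sigma\leq8e\rho(x)\nu(O).$$
Consequently,
\begin{equation}\label{rotate}
P^x\Big(\sup_{t\leq T\wedge\tau_O}|u(X_t)-e^{i\xi t}u(x)|\leq10\sqrt{\rho(x)\nu(O)}\Big)\geq\frac34.
\end{equation}

\emph{Step 2: $u$ is nearly constant on small balls.} Put $B_y:=B(y,\rho(y)/2)$ and $\delta(y):=10\sqrt{\rho(y)\nu(B_y)}$. We claim that, for $\epsilon=c/K$ with $c$ small,
\begin{equation}\label{osc}
|u(y)-u(z)|\leq\delta(y)+2\delta(z)\qquad\mbox{if }R(y,z)\leq\epsilon\,(\rho(y)\wedge\rho(z)).
\end{equation}
By (\ref{hit}), Lemma \ref{basic}(b) and Lemma \ref{escape},
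$$P^y(T_z>T)+P^y(\tau_{B_y}\leq T_z)\leq CK\epsilon\leq1/2.$$
So there is a path from $y$ that belongs to the event in (\ref{rotate}) with $O=B_y$ and has $T_z\leq T\wedge\tau_{B_y}$. The same holds with $y$ and $z$ exchanged. Thus, for some $s,s'\in[0,T]$,
$$|u(z)-e^{i\xi s}u(y)|\leq\delta(y),\qquad|u(y)-e^{i\xi s'}u(z)|\leq\delta(z).$$
These give $|e^{i\xi(s+s')}-1||u(z)|\leq\delta(y)+\delta(z)$. Since $|\xi|(s+s')\leq2<\pi$, we have $|e^{i\xi s'}-1|\leq|e^{i\xi(s+s')}-1|$, and (\ref{osc}) follows.

\emph{Step 3: a dichotomy.} By Lemmas \ref{basic} and \ref{escape}, we can choose $\Lambda=CK^2\geq1$ so that $P^x(\tau_{B(x,\Lambda\rho(x))}\leq T)\leq1/2$ for all $x$. Define the open sets
\begin{align*}
O_x&:=\{y\in B(x,\Lambda\rho(x)):\rho(y)>\rho(x)/16\},\\
O_x^+&:=\{y\in B(x,2\Lambda\rho(x)):\rho(y)>\rho(x)/32\},
\end{align*}
and let $\Delta(x):=10\sqrt{2\Lambda\rho(x)\nu(O_x^+)}$. As $\rho$ is 1-Lipschitz, each $y\in O_x$ has $\rho(y)\leq2\Lambda\rho(x)$ and $B_y\subseteq O_x^+$. Therefore $\delta(y)\leq\Delta(x)$. By (\ref{K0}), $O_x$ is the union of at most
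$$n:=\lfloor K\Lambda^{1/2}(16\Lambda/\epsilon)^\alpha\rfloor\leq CK^\theta$$
sets of diameter at most $\epsilon\rho(x)/16$. By (\ref{osc}), any two values of $u$ on one of these sets differ by at most $3\Delta(x)$. We claim that every $x$ satisfies one of the following:
\begin{itemize}
\item[(I)] $|u(x)|\leq10n\Delta(x)$;
\item[(II)] there is an $x'\in B(x,\Lambda\rho(x))$ with $\rho(x')\leq\rho(x)/16$ and $|u(x')|\geq|u(x)|/2$.
\end{itemize}
By (\ref{rotate}) and the choice of $\Lambda$, there is a path from $x$ that stays in $B(x,\Lambda\rho(x))$ throughout $[0,T]$ and satisfies
$$|u(X_t)-e^{i\xi t}u(x)|\leq\Delta(x),\qquad\forall t\leq T\wedge\tau_{O_x}.$$
Suppose that $\tau_{O_x}>T$ for this path. Two of the $n+1$ points $X_{jT/n}$, $0\leq j\leq n$, lie in the same set of the cover. Hence $|e^{i\omega}-1||u(x)|\leq5\Delta(x)$ for some $\omega\in[1/n,1]$, which gives (I). Otherwise, let $x'$ be the position of the path at time $\tau_{O_x}$. It lies in $B(x,\Lambda\rho(x))\setminus O_x$, and $|u(x')|\geq|u(x)|-\Delta(x)$. So (II) holds if (I) does not.

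\emph{Step 4: iteration.} Put $x_0=x$, and $x_{j+1}=x_j'$ as long as (I) fails at $x_j$. Then $\rho(x_j)\leq16^{-j}\rho(x)$ and $R(x,x_j)\leq2\Lambda\rho(x)$. The sequence stops, because (\ref{rho}) gives $T\leq\rho(x_j)V(x,3\Lambda\rho(x))$. If $x_j$ is its last term, then
$$|u(x)|^2\leq4^j|u(x_j)|^2\leq Cn^2\Lambda\,4^j\rho(x_j)\,\nu(O^+_{x_j}).$$
Here $4^j\rho(x_j)\leq\sqrt{\rho(x)\rho(x_j)}$. Also, each $y\in O_{x_j}^+$ has $\rho(x_j)\leq32\rho(y)$ and $R(x,y)<4\Lambda\rho(x)$. We conclude that, for every $x\in F$,
\begin{equation}\label{pointwise}
|u(x)|^2\leq CK^\theta\int_{B(x,4\Lambda\rho(x))}\sqrt{\rho(x)\rho(y)}\,\nu(dy).
\end{equation}

\emph{Step 5: integration.} Fix $y$, and for $k\in\mathbb Z$ let
$$S_k:=\{x:R(x,y)<4\Lambda\rho(x),\ 2^k\leq\rho(x)<2^{k+1}\}.$$
Suppose that $S_k$ contains a point $w$. Then $\rho(y)\leq10\Lambda2^k$ and $S_k\subseteq B(w,12\Lambda\rho(w))$. So $S_k$ is the union of at most $CK^\theta$ sets of diameter at most $\rho(w)/4<2^{k-1}$. Each of these lies in $B_x$ for some $x\in S_k$, and $\mu(B_x)\leq2T/\rho(x)$ by (\ref{rho}). Thus $\mu(S_k)\leq CK^\theta T2^{-k}$, and
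$$\sum_k\int_{S_k}\sqrt{\rho(x)\rho(y)}\,\mu(dx)\leq CK^\theta T\sum_{k:\,10\Lambda2^k\geq\rho(y)}\sqrt{2^{-k}\rho(y)}\leq CK^\theta\Lambda^{1/2}T.$$
Integrating (\ref{pointwise}) and using (\ref{numass}), we obtain
$$\|u\|^2\leq CK^\theta\big(2T\|f\|\|u\|+T^2\|f\|^2\big),$$
which implies (\ref{goal}).
\end{proof}

Now put $\eta:=1/(8\theta_0)$ and
$$K(t):=\sup_{0<s\leq t}(s/t)^\eta K_0(s).$$
We assume that $K(t)<\infty$ for all $t$. Note that $K(s)\leq(t/s)K(t)$ for $s\leq t$.

\begin{lem}\label{smooth}
$P_t$ maps $L^2(\mu)$ into the domain of $L$, and $\|LP_t\|\leq CK(t)^\theta/t$.
\end{lem}
\begin{proof}
Let $\lambda=1/t$, $z=\lambda+i\xi$ and $K=K(t)$. Use Proposition \ref{resolvent} if $|\xi|\geq\lambda$, and $\|G_z\|\leq t$ otherwise. This gives $\|G_z\|\leq CK^{\theta_0}t(1+|\xi|t)^{-7/8}$. For $\phi$ in the domain of $L$, let $\psi=(\lambda-L)\phi$. Then $G_z\psi=\phi-i\xi G_z\phi$, so
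$$\|G_z^2\psi\|\leq CK^{2\theta_0}t(1+|\xi|t)^{-3/4}\|\phi\|.$$
Since $\|P_s\psi\|$ is non-increasing in $s$, Plancherel's theorem gives
$$ct^3\|P_t\psi\|^2\leq\int_0^\infty s^2e^{-2\lambda s}\|P_s\psi\|^2ds=\frac1{2\pi}\int_{\mathbb R}\|G_z^2\psi\|^2d\xi\leq CK^{4\theta_0}t\|\phi\|^2.$$
The result follows, as $L$ is closed and densely defined.
\end{proof}

\begin{propn}\label{density}
There is a jointly continuous transition density. It satisfies the Chapman--Kolmogorov equation everywhere, and $p_t(y,x)$ is the transition density of $\hat X$. Moreover,
\begin{equation}\label{upper}
p_t(x,y)+t|\partial_tp_t(x,y)|\leq CK(t)^\theta\sqrt{\rho_t(x)\rho_t(y)}/t.
\end{equation}
\end{propn}
\begin{proof}
The functions $g_\lambda(x,\cdot)$ and $g_\lambda(\cdot,x)$ have integral $1/\lambda$ and are bounded by $g_\lambda(x,x)$. Their squared $L^2$ norms are therefore at most $\rho_{1/\lambda}(x)/\lambda$. By Scheff\'e's lemma they depend continuously on $x$ in $L^1$, and hence in $L^2$. By Lemma \ref{smooth}, the operators $L^jP_t=(LP_{t/j})^j$ are bounded, and so are norm differentiable in $t$. Define
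$$p_t(x,y):=\int g_\lambda(x,w)\big[(\lambda-L)^2P_tg_\lambda(\cdot,y)\big](w)\,\mu(dw).$$
This is jointly continuous. For $\phi\in C_c(F)$, the function $v:=\int p_t(\cdot,y)\phi(y)\mu(dy)$ is continuous and equals $P_t\phi$ almost everywhere. In particular it is bounded. As the resolvent has a density, $\gamma G_\gamma v(x)=\gamma G_\gamma P_t\phi(x)$ for every $x$ and $\gamma>0$. Letting $\gamma\to\infty$ and using the right-continuity of paths, we get $v(x)=E^x\phi(X_t)$. So $p_t$ is a transition density, and by continuity it does not depend on $\lambda$. The same argument applies to $\hat X$.

The functions $p_t(x,\cdot)$ and $p_t(\cdot,y)$ are $L^2$-continuous in $x$ and $y$, so the Chapman--Kolmogorov equation holds everywhere. Finally, (\ref{upper}) follows from the Cauchy--Schwarz inequality on taking $\lambda=1/t$ in the formulae for $p_t$ and $\partial_tp_t$.
\end{proof}

Any jointly continuous transition density has two further properties:
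\begin{equation}\label{ltdens}
E^x\ell^y_t=\int_0^tp_s(x,y)ds,
\end{equation}
and, for every stopping time $\sigma$,
\begin{equation}\label{smp}
p_t(x,y)\geq E^x[p_{t-\sigma}(X_\sigma,y);\sigma<t].
\end{equation}
For the first, let $0<a<b$. Then
$$E^x\int_a^be^{-s}d\ell^y_s=e^{-a}E^xg_1(X_a,y)-e^{-b}E^xg_1(X_b,y).$$
This is continuous in $y$, and equals $\int_a^be^{-s}p_s(x,y)ds$ for almost every $y$, hence for all $y$. As for (\ref{smp}), it holds for almost every $y$ by the strong Markov property, and extends to all $y$ by Fatou's lemma.

\section{Proof of on-diagonal heat kernel bounds}\label{onproof}

It remains to pass from the integrated lower bound to a pointwise one. We first find a short interval of times on which $p_s(x,x)$ is large. We then translate this interval by making the process return to $x$ repeatedly.

\begin{propn}\label{lower}
For each $t>0$, the bounds in Theorem \ref{main}(b) and (c) hold with $K=K(t)$.
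\end{propn}
\begin{proof}
Part (b) follows from (\ref{upper}), (\ref{ltdens}) and Lemmas \ref{basic}(e) and \ref{escape}. For (c), write $U=U_x$ and $Q=DK$. By (\ref{onepoint}) and (\ref{rho}), $\int_0^rV(x,s)ds\geq cD^{-1}(r/\rho)^{1+\alpha}t$ for $r\leq\rho$. This bounds $\rho_s(x)$ from above. Using also (b) and the subadditivity of $U$, we get
$$\frac{cs\rho}{Kt}\leq U(s)\leq e\rho_s(x)\leq C\Big(\frac{Ds}t\Big)^{1/(1+\alpha)}\rho,\qquad\forall s\leq t.$$
For $s\leq t$, define $s^*:=cD^{-1}t(s/(Kt))^{1+\alpha}$, with $c$ so small that $U(s^*)\leq U(s)/2$.

Taking $s=t/4$, we see that the integral of $p_\cdot(x,x)$ over $[(t/4)^*,t/4]$ is at least $c\rho/K$. So $p_{s_0}(x,x)\geq c\rho/(Kt)$ for some $s_0$ in this interval. As $s_0\geq cQ^{-\theta}t$, (\ref{upper}) gives $|\partial_sp_s(x,x)|\leq CQ^\theta\rho/t^2$ on $[s_0,t]$. Hence there is a $\delta=cQ^{-\theta}t\leq t/4$ such that
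\begin{equation}\label{window}
p_s(x,x)\geq\frac{c\rho}{Kt},\qquad\forall s\in[s_0,s_0+\delta].
\end{equation}

Let $\sigma_0=0$ and $\sigma_{j+1}=\inf\{s\geq\sigma_j+\delta^*:X_s=x\}$. Under $P^x$, the increments of this sequence are independent and identically distributed. Since
$$U(\delta)/2\leq U(\delta)-U(\delta^*)\leq P^x(\sigma_1\leq\delta)U(\delta),$$
each increment is at most $\delta$ with probability at least $1/2$. Put $m=\lceil t/\delta^*\rceil\leq CQ^\theta$. With probability at least $2^{-m}$, the first $m$ increments are all at most $\delta$. On this event $X$ visits $x$ during every closed subinterval of $[0,t]$ of length $\delta$. Given $t'\in[t/2,t]$, apply (\ref{smp}) at the first visit to $x$ from time $t'-s_0-\delta$ onwards. By (\ref{window}),
$$p_{t'}(x,x)\geq2^{-m}\frac{c\rho}{Kt}\geq e^{-CQ^\theta}\frac\rho t.$$
If $R(x,y)\leq c\rho/K$, then $P^y(T_x\leq t/2)\geq1/2$, by (\ref{hit}) and the bound $eg_{2/t}(x,x)\geq U(t/2)\geq c\rho/K$. Another use of (\ref{smp}) gives the bound for $p_t(y,x)$. That for $p_t(x,y)$ follows by duality.
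\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under (\ref{MD}) we have $K(t)\leq K$ for all $t$. Lemma \ref{smooth} and Propositions \ref{density} and \ref{lower} therefore give everything except the location of the spectrum. By Proposition \ref{resolvent}, the distance from $\lambda+i\xi$ to the spectrum of $L$ is at least $cK^{-\theta_0}|\xi|$. Let $\lambda\to0$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}]
Take $\alpha=\beta+1$ and $\varepsilon_0=\eta/3<1/4$. For $a\geq1$, (\ref{VF}) gives
$$\int_0^{2ar_t}V(x,s)ds\geq\frac{at}{\kappa(ar_t)}\geq\frac{ca^{1/2}t}{\kappa_t},\qquad\int_0^{r_t/a}V(x,s)ds\leq\frac{t\kappa(r_t/a)}a\leq\frac{C\kappa_tt}{a^{1/2}}.$$
Hence $c\kappa_t^{-2}r_t\leq\rho_t(x)\leq C\kappa_t^2r_t$, and so $\kappa(\rho_t(x))^2\leq C\kappa_t^3$. By considering a maximal $r/(2b)$-separated subset of $B(x,r)$, we obtain
$$N(x,r,r/b)\leq\frac{V(x,2r)}{\inf_yV(y,r/(4b))}\leq C\kappa(r)^2b^\alpha.$$
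It follows that $K_0(t)\leq C\kappa_t^3$. For $s\leq t$ we have $1\leq r_t/r_s\leq t/s$, so $\kappa_s^3\leq C(t/s)^\eta\kappa_t^3$. Thus $K(t)\leq C\kappa_t^3$. Similarly, (\ref{onepoint}) holds with $D=C\kappa_t^3$. Now apply Propositions \ref{density} and \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
That (i) implies (iii) is Theorem \ref{fluct} with $\kappa$ constant. For $s\leq t$ we have
\begin{equation}\label{hscale}
s/t\leq h^{-1}(s)/h^{-1}(t)\leq C(s/t)^{1/(1+\beta)},
\end{equation}
so (iii) implies (ii) by (\ref{ltdens}).

Assume (ii). Fix $r>0$, and put $t=h(r)$ and $\lambda=1/t$. By Lemma \ref{basic}(e), $g_\lambda(x,x)\asymp r$. By Lemma \ref{basic}(d), $g_\lambda(\cdot,x)\geq cr$ on $B(x,cr)$. Integrating gives $V(x,cr)\leq Ct/r=CV(r)$.

For the other bound, (\ref{hscale}) provides a constant $a>1$ such that $g_{a\lambda}(x,x)\leq g_\lambda(x,x)/2$. The resolvent identity then gives
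$$\tfrac12g_\lambda(x,x)\leq(a-1)\lambda\int g_\lambda(x,y)g_{a\lambda}(y,x)\mu(dy)\leq ag_\lambda(x,x)\int\lambda g_\lambda(x,y)E^y[e^{-\lambda T_x}]\mu(dy).$$
So the probability measure $\lambda g_\lambda(x,y)\mu(dy)$ gives mass at least $1/(4a)$ to the set
$$S:=\{y:E^ye^{-\lambda T_x}\geq1/(4a)\}.$$
Its density is at most $Cr/t$, and hence $\mu(S)\geq cV(r)$. By Lemma \ref{basic}(d), each $y\in S$ has $R(y,x)\leq4ag_\lambda(y,y)<Cr$. Thus $V(x,Cr)\geq cV(r)$, and (i) follows from (\ref{Vdoub}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Let $\gamma=a/(a+1)$ and $t\leq1$. The measure $\mu$ is finite and $g_\lambda$ is bounded, so the resolvent is compact. By Theorem \ref{fluct}, the squared Hilbert--Schmidt norm of $P_{t/2}$ is at most $Ct^{-\gamma}$. So $P_t$ is of trace class, with trace $\int p_t(x,x)\mu(dx)\geq ct^{-\gamma}$. Its non-zero eigenvalues are the numbers $e^{-t\lambda_j}$. Lidskii's theorem for $P_t$ and Weyl's inequality for $P_{t/2}$ (see \cite{Sim}) give
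$$ct^{-\gamma}\leq\sum_je^{-t\Re\lambda_j}\leq Ct^{-\gamma}.$$
The upper bound shows that $\#\{j:\Re\lambda_j\leq s\}\leq Cs^\gamma$ for $s\geq1$. Therefore, if $b$ is a large constant, the terms with $\Re\lambda_j>b/t$ contribute at most half of the lower bound. It follows that $\#\{j:\Re\lambda_j\leq b/t\}\geq ct^{-\gamma}$. Hence $\Re\lambda_j\asymp j^{1/\gamma}$ for large $j$. Volume doubling implies (\ref{MD}), so $|\lambda_j|\asymp\Re\lambda_j$ by Theorem \ref{main}(a).
\end{proof}

\section{Proof of off-diagonal heat kernel bounds}\label{offproof}

With the on-diagonal bounds in hand, we can use chaining arguments of the usual kind, as in \cite{Bar1}.

\begin{proof}[Proof of Theorem \ref{off}]
Here $K_0$ is bounded and $g_{1/t}(x,x)\asymp h^{-1}(t)$. Lemma \ref{escape}, applied at the time $t$ for which $\rho_t(z)=r$, gives $R(z,B(z,r/2)^c)\geq cr$. By Lemma \ref{basic} and (\ref{hscale}), there are constants $c_1,c_2$ such that
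$$P^z(T_w\leq c_1h(r))\geq\tfrac12\quad\mbox{if }R(z,w)\leq r,\qquad P^z(\tau_{B(z,r/2)}>c_2h(r))\geq\tfrac12.$$

Suppose that $t\geq2c_1nh(r)$. By visiting the points of a minimal chain in turn, we see that $P^x(T_y\leq t/2)\geq2^{-n}$. The lower bound follows from (\ref{smp}) and Theorem \ref{equiv}(iii).

For the upper bound, Theorem \ref{fluct} allows us to assume that $n\geq8$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first exit from $B(X_{\sigma_j},r/2)$ after $\sigma_j$. By the condition on the jumps, $R(X_{\sigma_j},X_{\sigma_{j+1}})\leq r$. So $n_r(x,X_{t/2})\geq n/2$ implies that $\sigma_m\leq t$, where $m=\lceil n/4\rceil$. If $t\leq c_2nh(r)/16$, this requires that at most $m/4$ of the first $m$ increments exceed $c_2h(r)$. By comparison with a binomial variable, this has probability at most $e^{-m/8}$. The same holds for $\hat X$ started at $y$. Every $z$ has $n_r(x,z)\geq n/2$ or $n_r(y,z)\geq n/2$, and so
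$$p_t(x,y)=\int p_{t/2}(x,z)p_{t/2}(z,y)\mu(dz)\leq2e^{-n/32}\sup_{z,w}p_{t/2}(z,w).$$
Theorem \ref{fluct} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Put $\zeta=d_w-d_f$, and assume (i). Then $V(x,r)\asymp(1+r)^{d_f/\zeta}$, so Theorems \ref{equiv} and \ref{off} apply, and $h^{-1}(t)/t\asymp t^{-d_f/d_w}$ for $t\geq1/2$. This settles the case $x=y$. Let $d=d(x,y)\geq1$. There is a constant $k_0\geq1$ such that, if $k\geq k_0$ and $r=k^\zeta$, then all jumps have $R$-length at most $r/2$, and
$$n_r(x,y)\asymp1+d/k,\qquad h(r)\asymp k^{d_w}.$$
Take $k=a(t/d)^{1/(d_w-1)}$, so that $d/k=a^{-1}(d^{d_w}/t)^{1/(d_w-1)}$. If $a$ is a large constant, then Theorem \ref{off} gives the upper bound in (ii).

For the lower bound, let $a$ be a small constant. If $k_0\leq k\leq d$, apply Theorem \ref{off}. If $k>d$, apply it with $d\vee k_0$ in place of $k$. If $k<k_0$, note that the walk follows a geodesic from $x$ to $y$ within time $d/2\leq t/2$ with probability at least $e^{-Cd}$, and use (\ref{smp}).

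Conversely, assume (ii). Then $\int^\infty p_t(x,x)dt=\infty$, so $X$ is recurrent. Also $g_{1/t}(x,x)\asymp t^{\zeta/d_w}$ for $t\geq1$. If $1/\lambda=d^{d_w}$, then $g_\lambda(x,y)\geq cd^\zeta$, and Lemma \ref{basic} gives $R(x,y)\leq Cd^\zeta$. For $t\geq d$ we have
$$p_{2t}(y,x)\geq ct^{-d_f/d_w}P^y(T_x\leq t).$$
Hence $P^y(T_x\leq t)\leq1/2$ when $t=cd^{d_w}$, with $c$ small and $d$ large. Then (\ref{hit}) gives $R(x,y)\geq g_{1/t}(x,x)/4\geq cd^\zeta$. For bounded $d\geq1$, the first holding time at $x$ already gives $R(x,y)\geq c$.
\end{proof}

\section{Examples}\label{examples}

Both examples are chains for which the counting measure is invariant. For such a chain, $1/R(x,A)$ is the rate at which the walk at $x$ starts excursions that reach $A$. We compute these rates by series and parallel reduction.

Consider a finite part of the graph that is attached to the rest only at a left and a right terminal. Let $f^+$ be the rate at which the walk at the left terminal starts excursions that cross this part. Define $f^-$ in the same way at the right terminal. Call $J:=f^+-f^-$ the flux, and put
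$$s:=J^{-1}\log(f^+/f^-),$$
with $s:=1/f^+$ if $J=0$. Then $1/s$ is the logarithmic mean of $f^+$ and $f^-$, and so lies between them. For parts in parallel, the rates $f^\pm$ add. For two parts in series,
$$f^+=\frac{f_1^+f_2^+}{f_1^-+f_2^+},\qquad f^-=\frac{f_1^-f_2^-}{f_1^-+f_2^+}.$$
It follows that if both have flux $J$, then so does their union, and $s=s_1+s_2$. Finite pieces attached at a single vertex have no effect on these rates.

\subsection{Eddies on all scales}

\begin{proof}[Proof of Theorem \ref{exponents}]
Let $\zeta=d_w-d_f\in(0,1)$. Choose an integer $m$ so large that $m^\zeta\geq11$, $m-2\geq4m^\zeta$ and $m^{d_f}\geq2m$. Choose $M_n\in\{\lfloor m^{d_f}\rfloor,\lceil m^{d_f}\rceil\}$ so that $M_1\cdots M_n\asymp m^{nd_f}$, and put $w_n=m^{-n\zeta}$.

The graph is of Laakso type. Let $\Gamma_0$ be a single edge. Build $\Gamma_n$ from $M_n$ copies of $\Gamma_{n-1}$ as follows. Join in series one copy, then a ring, then another copy. The ring consists of an upper and a lower branch in parallel, each made of $m-2$ copies in series. Attach the remaining copies by their left terminals to the left end of the ring. Identify $\Gamma_{n-1}$ with the first copy in $\Gamma_n$, and let $F=\bigcup_n\Gamma_n$.

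Call the copies of $\Gamma_n$ in $F$ the $n$-cells. They meet only at terminals. A terminal has degree one in its cell, so $F$ has bounded degree. The terminals of an $n$-cell are at distance $m^n$, and the cell has diameter at most $Cm^n$. A ball of radius comparable with $m^n$ therefore meets boundedly many $n$-cells and contains a cell of comparable size. This gives the volume condition.

Next we assign a number $J$ to each cell. Each of the initial cells $\Gamma_n$ has $J=0$. Inside an $n$-cell with number $J$, the two end copies receive $J$, those in the upper branch $J+w_n$, those in the lower branch $-w_n$, and the others $0$. Every $n$-cell then has
$$|J|\leq\sum_{k>n}w_k\leq w_n/10.$$
Give an edge with number $J$ the rate $1+J/2$ from left to right, and $1-J/2$ from right to left. The numbers on the edges form a divergence-free flow, so the counting measure is invariant.

We claim that each $n$-cell has flux $J$, and that $1/(4w_n)\leq s\leq4/w_n$. This is clear for $n=0$. If it holds for $n-1$, then each branch of the ring has $s\geq(m-2)/(4w_{n-1})\geq1/w_n$. The smaller of its two rates is therefore at most $w_n$. The branches have fluxes $J+w_n$ and $-w_n$. Hence the ring has flux $J$, and both of its rates lie in $[0.9w_n,3.1w_n]$. The two end copies add at most $8/w_{n-1}\leq1/w_n$ to $s$. This proves the claim, and shows that
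\begin{equation}\label{rates}
w_n/8\leq f^\pm\leq5w_n\qquad\mbox{for every $n$-cell}.
\end{equation}
As $w_n\to0$, applying this to $\Gamma_n$ shows that the walk is recurrent.

By (\ref{rates}), the terminals of an $n$-cell are at resistance at most $8/w_n$. By the triangle inequality, the cell has $R$-diameter at most $C\sum_{k\leq n}w_k^{-1}\leq Cm^{n\zeta}$. If $d(x,y)<m^n$, then $x$ and $y$ lie in equal or adjacent $n$-cells. Thus $R(x,y)\leq Cd(x,y)^\zeta$.

Now let $x$ lie in an $n$-cell with terminals $a,b$, and suppose that $y$ lies neither in this cell nor in an adjacent one. This is so if $d(x,y)>Cm^n$. By the time it reaches $y$, the walk from $x$ must have visited $a$ or $b$ and afterwards crossed an $n$-cell. By (\ref{rates}), its expected occupation time of $\{a,b\}$ before $T_y$ is at least $c/w_n$. By Lemma \ref{basic}(c), this expectation is at most $2R(x,y)$. As also $R(x,y)\geq c$ for all $x\neq y$, we obtain $R(x,y)\geq cd(x,y)^\zeta$. So condition (i) of Theorem \ref{graph} holds.

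The symmetric part of the generator has unit rates. Its effective resistance across $\Gamma_n$ is $(m/2+1)^n$, which is of larger order than $m^{n\zeta}$. A sector condition would make the two resistances comparable, by \cite{GL}, Lemma 2.6.
\end{proof}

\subsection{Logarithmic corrections}

For resistance forms, logarithmic corrections to the volume produce at worst logarithmic corrections to the heat kernel \cite{Cro}. Without reversibility this is false.

\begin{propn}\label{dips}
For each $a>0$ there is a recurrent elliptic walk with
$$c(1+r)\leq V(x,r)\leq C(1+r)(\log(2+r))^a,\qquad\forall x\in F,\ r>0,$$
such that $p_t(o,o)\leq3e^{-c(\log t)^a}$ for a fixed vertex $o$ and a sequence of times $t\to\infty$.
\end{propn}

When $a>1$, this decay is faster than any power, although $\int_0^tp_s(o,o)ds=t^{1/2+o(1)}$ by Theorem \ref{fluct}.

\begin{proof}
Let $Z_n$ be a cycle of length $2r_nN_n$, where $N_n=\lceil(\log r_n)^a\rceil$. Give its edges the rate $1+1/r_n$ clockwise and $1$ anticlockwise. Join the cycles in a chain, with $Z_{n-1}$ and $Z_n$ sharing a vertex $o_n$, and with $o_n$, $o_{n+1}$ antipodal in $Z_n$. Put $o=o_1$. Choose the integers $r_n\geq3$ so that $A_n:=Z_1\cup\dots\cup Z_{n-1}$ has at most $r_n$ vertices.

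A clockwise arc of $k$ edges in $Z_n$ has $f^+-f^-=1/r_n$ and $f^+/f^-=(1+1/r_n)^k$, so $f^-\leq1/k$. Thus, for distinct $x,y\in Z_n$, excursions from $x$ reach $y$ at rate at most $1/r_n+2/d(x,y)$. By the series law the walk is recurrent, and
$$\tfrac13(r_n\wedge d(x,y))\leq R(x,y)\leq d(x,y),\qquad\forall x,y\in Z_n.$$
By Lemma \ref{basic}(c), $R$ is additive across cut vertices. The lower volume bound follows from $R\leq d$. For the upper bound, the cycles with $r_n\leq3r$ have at most $Cr(\log(2+r))^a$ vertices in total. The ball $B(x,r)$ meets at most three other cycles, each in at most $6r+1$ vertices.

Fix a large $n$. Write $r=r_n$, $N=N_n$, $A=A_n$, $\tau=T_{o_{n+1}}$ and $t=Nr^2/6$. Up to time $\tau$, let $Y$ be the signed clockwise displacement from $o_n$ in $Z_n$, with $Y=0$ on $A$. Thus $|Y|=rN$ at time $\tau$. On $Z_n$, for fixed $b$,
$$Le^{bY/r}=\big((b+b^2)r^{-2}+O(r^{-3})\big)e^{bY/r},$$
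while on $A\setminus\{o_n\}$ the left-hand side vanishes. Taking $b=\pm1$ and applying optional stopping, we get $P^o(\tau\leq t)\leq2e^{3t/r^2-N}=2e^{-N/2}$.

Now define $\varphi=e^{-Y/(2r)}$ where $Y>0$, $\varphi=e^{-Y/(4r)}$ where $Y<0$, and
$$\varphi(x)=1+\frac{E^xT_{o_n}}{16r^2},\qquad x\in A.$$
For $x\in A$, Lemma \ref{basic}(c) gives $E^xT_{o_n}\leq|A|R(x,o_n)\leq r\,d(x,o_n)\leq r^2$. So on $A\setminus\{o_n\}$ we have $\varphi\leq17/16$ and $L\varphi=-1/(16r^2)$. At $o_n$, the two neighbours in $A$ are entered at total rate at most $3$, and
$$L\varphi(o_n)\leq-\frac1{4r}+\frac3{16r}+O(r^{-2}).$$
Together with the formula above for $b=-1/2$ and $b=-1/4$, this shows that $L\varphi\leq-\varphi/(17r^2)$ up to time $\tau$. Hence $P^o(X_t=o,\,t<\tau)\leq e^{-t/(17r^2)}$, and so $p_t(o,o)\leq3e^{-N/102}$. Since $N\asymp(\log t)^a$, the proof is complete.
\end{proof}

\end{document}
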